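# Nowhere dense hyperbolic ergodic components of smooth conservative diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a $C^\infty$ volume-preserving diffeomorphism with nonzero Lyapunov exponents almost everywhere and exactly two ergodic components. One is open, dense and of arbitrarily small measure. The other is closed and nowhere dense. The main step is an area-preserving surface diffeomorphism with a nowhere dense Bernoulli component of almost full area.

## 1. Introduction

An invariant set is *nonuniformly hyperbolic* (NUH) if almost every point of it has only nonzero Lyapunov exponents. Volumes are normalized and denoted $|\cdot|$.

**Known results.** Fayad [Fa] constructed a $C^\infty$ volume-preserving partially hyperbolic diffeomorphism of $\mathbb T^4$ with an open dense NUH ergodic component of arbitrarily small measure. The central exponents are negative on this component and vanish on a closed invariant set of almost full measure. Hu, Pesin and Talitskaya [HPT] obtained, in dimension 5, an open dense NUH Bernoulli component whose complement has positive measure and consists of fixed points. Chen, Hu, Pesin and Zhang [CHPZ] achieved this on $\mathbb T^2$. Dolgopyat, Hu and Pesin [DHP] gave an example that is NUH almost everywhere and has countably many components, all open mod 0.

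Chaotic seas coexisting with islands were constructed in [Pr, Li, BT]. The standard map has many islands for generic large parameters [Du, Go], and recent preprints [OA, Sl] prove that its metric entropy is positive for all large parameters.

Fayad [Fa, Remark 1.2] asks whether the zero exponents in his example can be removed. He also poses the general problem of finding a volume-preserving diffeomorphism with a NUH ergodic component that is not open. I know of no earlier example of either kind.

**New results.** Fix $\varepsilon>0$.

**Theorem A.** *There is a $C^\infty$ volume-preserving partially hyperbolic diffeomorphism of $\mathbb T^6$ with nonzero Lyapunov exponents almost everywhere and exactly two ergodic components, both Bernoulli:*

1. *an open dense connected set of measure less than $\varepsilon$, on which all central exponents are negative;*
2. *its closed nowhere dense complement, on which two central exponents are positive and two are negative.*

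*In particular, topological mixing and nonzero exponents almost everywhere do not imply ergodicity.*

**Theorem B.** *There is a $C^\infty$ volume-preserving partially hyperbolic diffeomorphism of $\mathbb T^4$ with nonzero exponents almost everywhere and a closed nowhere dense Bernoulli component of measure greater than $1-\varepsilon$.*

**Theorem C.** *On $\mathbb T^2$, and on the closed orientable surface of genus two, there is a $C^\infty$ area-preserving diffeomorphism with a closed nowhere dense invariant set $K$ such that $|K|>1-\varepsilon$ and $K$ is a NUH Bernoulli component. In genus two, the exponents vanish almost everywhere outside $K$.*

A closed nowhere dense set of positive measure is not open mod 0. Thus Theorem C solves Fayad's general problem in the lowest possible dimension. Theorem A keeps his open dense component and removes all zero exponents, on $\mathbb T^6$ rather than $\mathbb T^4$. In Theorem B the open dense complement is not claimed to be a single component. On surfaces, transitivity and nonzero exponents almost everywhere do imply ergodicity [R2].

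**Method and credit.** We first deform an Anosov map so that it has infinitely many cubic heteroclinic tangencies. We then use one tangency at a time to open an island through a prescribed open set, keeping a cone condition off the islands.

Cubic tangencies at the boundary of Anosov systems appear in [En, BDV], and their conservative rescaling in [GGO]. The shape of our islands comes from [Pr], the idea of blowing up a saddle from [BT], and the cone method from [Wo]. Section 7 uses the mechanism of [SW] and the invariant fibre argument of [Fa].

## 2. Preliminaries

A *horseshoe* is a transitive, locally maximal hyperbolic Cantor set. *Recurrent* means recurrent in both time directions. We use the following standard facts.

**(T1)** [Pe, Ka, R1] For a $C^2$ volume-preserving diffeomorphism, a NUH set is mod 0 a countable union of ergodic components of positive measure. Such a component is Bernoulli if all iterates are ergodic on it. On a surface, each such component is the ergodic homoclinic class of a saddle lying in a horseshoe. The saddle can be chosen in any open set meeting the component in positive measure. Homoclinically related saddles have the same ergodic homoclinic class.

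**(T2)** [Fr] If a homeomorphism $F$ of $\mathbb T^2$ is $C^0$-close to a hyperbolic automorphism $A$, then $\pi F=A\pi$ for a continuous map $\pi$ that is $C^0$-close to the identity.

**(T3)** Cutting off a generating function gives the following. An area-preserving map $C^\infty$-close to the identity on a fixed disc agrees, on a fixed smaller disc, with a compactly supported one that is $C^\infty$-close to the identity. An area-preserving germ tangent to the identity to infinite order has area-preserving representatives with arbitrarily small support that are arbitrarily $C^\infty$-close to the identity.

Let $0<\gamma\le1/2$. Call $M\in SL(2,\mathbb R)$ **$\gamma$-good** if it maps $\{(v,w):v>0,\ |w|\le v/\gamma\}$ into $\{v>0,\ |w|\le\gamma v\}$. This property is preserved by products and by increasing $\gamma$. A $\gamma$-good matrix has the form

$$M(v,w)=(U,\ s^+U+\kappa w),\qquad U=(v+s^-w)/\kappa,\tag{1}$$

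with $\kappa>0$ and $|s^\pm|\le\gamma$. It acts on slopes by $s\mapsto s^++\kappa^2s/(1+s^-s)$. The image of $[-2,2]$ has length at least $4\kappa^2$, so $\kappa\le1/2$. Hence $M$ multiplies $v$ by at least $3/2$ when $|w|\le v/2$. Consequently:

$$\text{a product of $j$ good matrices has upper left entry at least }(3/2)^j.\tag{2}$$

In particular, good matrices are hyperbolic with positive eigenvalues.

## 3. A map with infinitely many cubic tangencies

Let $A\in SL(2,\mathbb Z)$ have trace $5$. It has an eigenvalue $\lambda>4$ and three fixed points $O,P^+,P^-$ on $\mathbb T^2$. We use eigencoordinates $(x,y)$ centred at $O$, so that $A=\operatorname{diag}(\lambda,\lambda^{-1})$. Their scaling is fixed in §3.2.

### 3.1 A modification near $O$

Off the axes put

$$h=xy,\quad u=\log|h|,\quad t_j=j\log|x|+(j-3)\log|y|\ \ (0\le j\le3),\quad L=3\log\lambda.$$

Then $t_{j+1}=t_j+u$ and $dt_j\wedge dh=3\,dx\wedge dy$. The map $A$ fixes $u$ and adds $L$ to each $t_j$.

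Choose $g\in C_c^\infty(-1,1)$ such that $g''$ has maximum $1$, attained only at $0$ and nondegenerately. Choose a smooth $\sigma:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,L/3]$ and to $0$ on $[2L/3,\infty)$. For small $\mu>0$, for $c_j$ near $1$, and for very negative $\bar u\in L\mathbb Z$, set

$$J_j=c_j\mu^2\,h\,g(t_j/\mu)\,\sigma(u-\bar u),\qquad j=1,2.$$

We use this formula on $\{x>0\}$ for $J_1$ and on $\{y>0\}$ for $J_2$, and extend by zero. Let $\psi_j$ be the time-one map of $\dot t_j=\partial_hJ_j$, $\dot h=-\partial_{t_j}J_j$. It is an area-preserving homeomorphism, smooth off $O$, whose support shrinks to $O$ as $\bar u\to-\infty$. In the coordinates $(t_j,u)$ it moves points by $O(\mu)$, and

$$D\psi_j=\begin{pmatrix}1&0\\-c_j\sigma g''(t_j/\mu)&1\end{pmatrix}+O(\mu).\tag{3}$$

Let $\bar\psi_j$ be the $L$-periodic extension of $\psi_j$ in $t_j$. It commutes with $A$. Put $S=\bar\psi_2\bar\psi_1$, and let $a=\partial_u(t_3\circ S)$, the derivative being taken at fixed $t_0$. In the coordinates $(\log|x|,\log|y|)$, $DS$ is bounded independently of $\bar u$.

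**Lemma 1.** *One can fix $\mu,c_1,c_2$, independently of $\bar u$, so that the following holds. On $\{x,y>0,\ u\le\bar u+L/4\}$, $a$ is a fixed nonnegative $L\mathbb Z^2$-periodic function of $(t_0,u)$. It has one zero modulo $L\mathbb Z^2$, which is a nondegenerate minimum. Elsewhere $a\ge1/2$.*

*Proof.* In the stated region, $\bar\psi_j(t_j,u)=(\varphi_j(t_j),\,u-\log\varphi_j'(t_j))$, where $\varphi_j$ is the periodic extension of the time-$c_j$ map of $\mu^2g(t/\mu)\partial_t$. Put $\alpha_j=1+\varphi_j'-\varphi_j''/\varphi_j'$ and $t_2'=t_2\circ\bar\psi_1$. The chain rule gives

$$a=\alpha_1(t_1)\alpha_2(t_2')-\varphi_1'(t_1).$$

As functions of $s=t/\mu$, both $\alpha_1/\varphi_1'$ and $\alpha_2$ equal $2-c_jg''(s)+O(\mu)$ in $C^2$. So each has a unique minimum per period, and it is nondegenerate. Choose $c_j=1+O(\mu)$ so that both minimum values are $1$. Since $(t_1,t_2')$ are coordinates compatible with the lattice, the first assertion follows.

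Elsewhere, at most one $\bar\psi_j$ acts on a given point. In the other three quadrants this holds by definition. For $u-\bar u\in[L/4,3L/4]$ it holds because both can act only if $u=t_2-t_1$ is within $O(\mu)$ of $L\mathbb Z$. For larger $u$ neither acts. Then (3) gives $a\ge3-2\max g''-O(\mu)\ge1/2$. ∎

At the zeros of $a$ we have $y\in y^-\lambda^{\mathbb Z}$ and $x\circ S\in x^+\lambda^{\mathbb Z}$, for constants $x^+,y^->0$.

### 3.2 Cone estimates

Scale the eigencoordinates so that, for $A$, the point $w^+=(x^+,0)$ lies in $W^s(P^+)$ and $w^-=(0,y^-)$ lies in $W^u(P^-)$. Take a small box $D=[-r,r]^2$. Replace $w^\pm$ by iterates so that $r<x^+,y^-<\lambda r$. We can choose $r$ so that $D$ misses the two disjoint sets

$$\Gamma^\pm=\overline{\{A^{\pm k}w^\pm:k\ge0\}},$$

and also misses some $A$-orbit going from $P^-$ to $P^+$.

Let $\mathcal N^\pm$ be the closed $\rho$-neighbourhoods of $\Gamma^\pm$ in the maximum norm. For small $\rho$:

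- $\mathcal N^-$, $D$ and $\mathcal N^+$ are disjoint;
- the only possible transitions between them under $A$ go forward in the order $\mathcal N^-,D,\mathcal N^+$;
- the only full orbit in $\mathcal N^\pm$ is $P^\pm$.

Define

$$G_0=\mathbb T^2\setminus(\mathcal N^-\cup D\cup\mathcal N^+),\qquad F_0=A\psi_2\psi_1.$$

All maps of $\mathbb T^2$ in §§3–5 equal $A$ outside $D$, so they obey the same transition rules. Their only full orbit in $D$ is $O$.

A **passage** is an orbit segment through $D$ from an entry point $z=(x,y)\in A^{-1}D\setminus D$ to the exit point $\Pi(z)=(X,Y)\in AD\setminus D$. Between consecutive visits to $G_0$ there is at most one passage.

For $F_0$ we have $\Pi=A^iS$, where $i$ is the length of the passage. If $|h|>\bar h:=e^{\bar u+L}$, the passage is linear. Otherwise write $D\Pi=(a_{ij})$. This matrix is the bounded logarithmic derivative of $S$, multiplied by $\operatorname{diag}(X,Y)$ on the left and by $\operatorname{diag}(1/x,1/y)$ on the right. In particular $a_{11}=Xa/(3x)$. In the periodic region of Lemma 1, both $|X-x^+|$ and $|y-y^-|$ are at most a constant times the distance from $(t_0,u)$ to the zeros of $a$. Hence there is $C_0\ge1$, independent of $\bar u$, with

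$$|a_{12}|,|a_{21}|,|a_{22}|\le C_0,\qquad a_{11}\ge\frac{(X-x^+)^2+(y-y^-)^2}{C_0|h|}.\tag{4}$$

Call a passage, possibly of a perturbed map, **safe** if $|x|,|Y|\le\rho$, if $|a_{12}|,|a_{21}|,|a_{22}|\le2C_0$, and if

$$a_{11}\ge100C_0\rho^{-2}\big((X-x^+)^2+(y-y^-)^2\big).\tag{5}$$

**Lemma 2.** *A first return to $G_0$ containing a safe passage has $\frac14$-good derivative.*

*Proof.* The derivative is $A^{k_+}D\Pi\,A^{k_-}$ with $k_\pm\ge0$. The endpoints lie outside $\mathcal N^\pm$, so $\lambda^{k_+}|X-x^+|>\rho$ and $\lambda^{k_-}|y-y^-|>\rho$. Thus $a_{11}\ge100C_0(\lambda^{-2k_+}+\lambda^{-2k_-})$. For $|s|\le4\lambda^{-2k_-}$ we obtain $a_{11}+a_{12}s\ge100C_0\lambda^{-2k_+}$ and $|a_{21}+a_{22}s|\le10C_0$. The final slope is at most $1/10$ in absolute value. ∎

Fix $\bar u$ so negative that $400C_0^2\bar h\le\rho^2$ and all passages with $|h|\le\bar h$ are safe. We also require that $\pi$ in (T2) move points by less than $\delta_0=\min(r,\rho)/4$. Later perturbations will be small enough to keep this bound.

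By Lemma 1, there is a sequence of **tangency points** $z_*=(x_*,y^-)\to w^-$, with $\Pi(z_*)=(x^+,Y_*)\to w^+$. At each of them, $a_{11}$ has a nondegenerate minimum equal to $0$.

### 3.3 Making the map smooth

Glue three planes with coordinates $(x_j,y_j)$ by $(x_{j+1},y_{j+1})=(x_j^2y_j,1/x_j)$. This is the usual resolution of the real surface $\xi\eta=h^3$, which we identify with the plane through $\xi=x^3$, $\eta=y^3$. Explicitly,

$$(x_1,y_1)=(x/y^2,\,y^3),\quad(x_2,y_2)=(x^2/y,\,y^2/x),\quad(x_3,y_3)=(x^3,\,y/x^2).$$

The projection to the $(x,y)$-plane is proper, and is a diffeomorphism away from the origin. The preimage of the origin is

$$\mathcal E=\{y_1=0\}\cup\{x_2y_2=0\}\cup\{x_3=0\},$$

two circles crossing once. Replacing $O$ by $\mathcal E$ gives a closed surface $\Sigma$ of Euler characteristic $-2$. Since $dx_j\wedge dy_j=3\,dx\wedge dy$, the area form extends smoothly and nondegenerately. So $\Sigma$ is orientable of genus two.

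In these charts, $A=\operatorname{diag}(\lambda^3,\lambda^{-3})$, $h=x_jy_j$ and $t_j=\log|x_j|$. Thus $J_j$ is smooth and compactly supported in the $j$-th chart, and it vanishes on $\mathcal E$. Therefore $F_0$ lifts to a $C^\infty$ area-preserving diffeomorphism of $\Sigma$, with just three periodic points on $\mathcal E$.

All further perturbations are supported away from $O$. We use the same letter for a map and its lift to $\Sigma$, and we apply (T1) on $\Sigma$.

## 4. Opening an island

In a plane with coordinates $(U,V)$, put

$$R^0_\nu(U,V)=(2U-V+2U^3+\nu_0+\nu_1U,\ U),$$

$$\mathcal C_1=\{\dot U>0,\ |\dot V|\le\dot U/2\},\qquad \mathcal C_2=\{\dot U>0,\ |\dot V|\le2\dot U\}.$$

Dots denote components of tangent vectors.

**Lemma 3.** *Let $\mathcal B'\subset\mathcal B$ be closed discs centred at $0$. Suppose area-preserving maps $R^N_\nu$ converge to $R^0_\nu$ in $C^\infty$ on compact sets of $(U,V)$, jointly with $\nu$ near $0$. For large $N$ there are parameters $\nu(N)\to0$, and arbitrarily $C^\infty$-small area-preserving perturbations $R$ of $R^N_{\nu(N)}$ supported in $\mathcal B'$, such that:*

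*(a) The maximal invariant set of $R$ in $\mathcal B$ is a closed topological disc $\mathcal L\subset\operatorname{int}\mathcal B'$. It contains exactly two saddles, and the exponents vanish in its interior. For every $k\ge1$, the fixed points of $R^k$ near $\mathcal L$ lie in $\mathcal L$ and have total index $-1$.*

*(b) If $z,\dots,R^{k-1}z\in\mathcal B$ and $z,R^kz\notin\mathcal B'$, then $DR^k(z)\mathcal C_1\subset\mathcal C_2$.*

*Proof.* Use the coordinates $q=U$, $p=U-V+U^3$. Then $R^0_0$ is the map

$$Q=q+p+q^3,\qquad P=p+q^3+Q^3.$$

On compact sets $\partial P/\partial q\ge c|z|^2$, where $z=(q,p)$. The other entries of the derivative are at least $1$.

Let $\mathcal Q=\{\dot q,\dot p\ge0\}\setminus\{0\}$. The cone $\mathcal C_1$ lies strictly inside $\mathcal Q$. Also $DR^0_0\mathcal Q\subset\{0\le\dot V\le\dot U\}\setminus\{0\}$, which lies strictly inside $\mathcal C_2$. These inclusions survive $C^1$-small changes of the map and of the coordinates.

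*Step 1: normalizing the 2-jet.* Let $\ell(q,p)=(q+p,p)$. Write $\phi_G$ for the time-one map of a polynomial Hamiltonian $G$ of degree at most $3$. Send $(\nu,G)$ to the 2-jet at $0$ of $\phi_G^{-1}R_\nu^0\phi_G$. We claim this is a submersion at $(0,0)$ into the space of area-preserving 2-jets.

Identify the tangent space of the target with polynomials of degree at most $3$ modulo constants. Varying $G$ contributes $G-G\circ R^0_0$, truncated at degree $3$. Homogeneous $G$ of degrees $2$ and $3$ give all multiples of $p$ of those degrees. The choices $G=p$ and $G=q$ then give $q^3$ and $p$. The parameters $\nu_0,\nu_1$ give $q$ and $q^2$. This proves the claim.

So for large $N$, a parameter $\nu(N)\to0$ and a conjugacy tending to the identity produce a map $R=\ell+O(|z|^3)$. We work in these coordinates. By $C^3$-closeness, still $\partial P/\partial q\ge c|z|^2/2$, and the other entries remain positive. On a neighbourhood of $0$ independent of $N$,

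$$QP-qp=p^2+(2+o(1))q^4+O(|p||z|^3+|z|^5)\ge\tfrac12(p^2+q^4).$$

A full orbit in that neighbourhood therefore tends to $0$ in both directions. Since $qp$ is monotone along it, the orbit is $0$.

The only bounded orbit of $R^0_0$ is $0$, as one sees by taking suprema in $U_{k+1}+U_{k-1}=2U_k+2U_k^3$. By upper semicontinuity of maximal invariant sets, that of $R$ in $\mathcal B$ is $\{0\}$.

*Step 2: replacing the germ by a flow.* Since $DR(0)$ is unipotent, the Taylor series of $R$ has a formal logarithm, which is Hamiltonian. By Borel's lemma and (T3), an arbitrarily small perturbation with the same Taylor series makes $R$, near $0$, the time-one map of a smooth Hamiltonian

$$H=p^2/2+H_4+O(|z|^5),$$

with $H_4$ homogeneous of degree $4$. The conclusions of Step 1 persist.

By the variational equation, the quadratic part of $\partial P/\partial q$ is $-\int_0^1(H_4)_{qq}(q+sp,p)\,ds$. As $N\to\infty$ this tends to $3q^2+3(q+p)^2$. Hence $(H_4)_{qq}\to-6q^2-p^2$. Fix $N$ so large that, near $0$,

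$$H_{pp}>0,\qquad H_{qq}\le-5q^2-p^2/2,\qquad H_4(q,0)=-\beta q^4,\quad 0.4<\beta<0.6.$$

The Morse lemma with a parameter gives $H=w(q,p)^2-v(q)^4$, with $w_p>0$ and $v=\beta^{1/4}q+O(q^2)$. The curve $w=0$ has the form $p=O(q^3)$.

*Step 3: the island.* For small $\delta>0$ put

$$H^\delta=w^2-(v^2-\delta^2)^2,\qquad\mathcal L=\{|v|\le\delta,\ |w|\le\delta^2-v^2\}.$$

Using (T3), replace $R$ on a fixed small neighbourhood of $0$ by the time-one map of $H^\delta$. This perturbation tends to zero in $C^\infty$ with $\delta$. So the maximal invariant set lies in an arbitrarily small neighbourhood of $0$.

The phase portrait is explicit in the coordinates $(v,w)$. The disc $\mathcal L$ is bounded by two connections between two saddles. Its interior consists of a centre and closed flow orbits. Every other orbit leaves a fixed neighbourhood of $0$ in at least one time direction. The homotopy through time-$t$ maps, $0<t\le k$, shows that the index of $\mathcal L$ for $R^k$ is that of the vector field, namely $-1$. This proves (a).

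*Step 4: cones.* The flow preserves $\mathcal Q$ wherever $H^\delta_{qq}\le0$. Near $0$,

$$H^\delta_{qq}\le-5q^2-p^2/2+4.1\sqrt\beta\,\delta^2.$$

So $H^\delta_{qq}>0$ forces $|v|<\delta$ and $|p|\le C\delta$. Outside $\mathcal L$, such points satisfy $0<H^\delta\le C'\delta^2$.

Consider the arcs of these level curves over $|q|\le M\delta$. They are graphs over $q$, because $w\ne0$ on them. If $\delta$ is small in terms of $M$, they satisfy $|p|\le C''\delta$ with $C''$ independent of $M$. At their endpoints $q=\pm M\delta$,

$$-H_q^\delta=\pm4\beta M^3\delta^3+O(M^2\delta^3).$$

Fix $M$ large. In the direction of the flow, each arc then starts with negative slope and ends with positive slope.

Along these arcs, replace $\mathcal Q$ by $\{\dot q\ge0,\ \dot p\ge s\dot q\}$, where $s$ is the slope of the arc. This cone is forward invariant, because the tangent line to the arc is invariant and the vertical boundary moves inward. It contains $\mathcal Q$ at the start of the arc and is contained in $\mathcal Q$ at the end.

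We have obtained a cone field off $\mathcal L$, invariant under the local flow and equal to $\mathcal Q$ outside an $O(\delta)$-neighbourhood of $0$. Away from $0$, the entries of $DR$ remain positive for small $\delta$. So the field is invariant on all of $\mathcal B\setminus\mathcal L$. In (b), the cones at $z$ and at $R^{k-1}z$ both equal $\mathcal Q$. The two inclusions at the start of the proof now give (b). ∎

## 5. The induction

Put $\gamma_n=\frac12-2^{-n-2}$. We construct maps $F_n$, open sets $G_n$ and closed *islands* $I_n$ with the following properties.

**(H1)** $F_n=\theta_nF_{n-1}$, where $\theta_n$ is a $C^\infty$ area-preserving diffeomorphism supported in a closed disc $\Delta_n\subset\operatorname{int}(\mathcal N^+\cap AD)\setminus\{w^+\}$.

**(H2)** There are a compact set $B_n$ and an integer $T_n$ such that $B_n\cup F_n^{T_n}B_n\subset G_{n-1}$ and

$$G_n=G_{n-1}\setminus\bigcup_{0<i<T_n}F_n^iB_n.$$

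Write $\Theta_n=\bigcup_{0\le i\le T_n}F_n^iB_n$. The disc $\Delta_n$ misses $\Delta_j\cup\Theta_j$ for $j<n$.

**(H3)** $I_n\subset\operatorname{int}\Theta_n$ is a cycle of disjoint discs, each of which is, for its return map, a disc $\mathcal L$ as in Lemma 3(a). Every orbit in $I_n$ meets $\Delta_n$.

**(H4)** If $z,F_n^kz\in G_n$ with $k\ge1$, then $DF_n^k(z)$ is $\gamma_n$-good.

**(H5)** A recurrent $F_n$-orbit that misses $G_n$ is one of $O,P^\pm$, or lies in $I_1\cup\dots\cup I_n$.

For $n=0$ only (H4) and (H5) are required, and §3.2 proves them.

Later perturbations do not alter the orbit segments that make up $\Theta_j$. So earlier islands persist, and distinct islands are disjoint. Moreover:

**(∗)** A point of $G_0\setminus G_n$ is interior to an $F_n$-orbit segment that lies in some $\Theta_j$, $j\le n$, and has both ends in $G_0$.

In particular, the first and last visits of an orbit to $G_0$, when they exist, lie in $G_n$. Also $w^+\notin\Theta_j$, since the backward orbit of $w^+$ misses $G_0$.

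### 5.1 Homoclinic relations

**Lemma 4.** *Let $F$ be some $F_n$, or a $C^\infty$ limit on $\Sigma$ of such a sequence with $\Delta_n\to w^+$. Every saddle $p$ lying in a horseshoe of $F$ is homoclinically related to $P^+$ and $P^-$.*

*Proof.* Any proper closed invariant subset of a horseshoe is avoided by a smaller horseshoe. Replacing $p$ by a related saddle, we may assume that its horseshoe $\Lambda$ misses $\mathcal E$ and $P^\pm$. Then $\Lambda$ misses $w^+$, and hence all but finitely many $\Delta_j$. Shrinking it again, we may assume it misses all islands. Thus $F=F_j$ near $\Lambda$ for all large $j$; if $F=F_n$, take $j=n$. By (H5), the orbit of $p$ meets $G_j$.

We first show that $\pi$ is injective on the periodic points of $\Lambda$. Tildes denote lifts to $\mathbb R^2$. If two such points have the same image, choose lifts with the same $\tilde\pi$-image. For a common period $k$, these lifts are fixed by the same map $\tilde F_j^k-\mathbf v$, with $\mathbf v\in\mathbb Z^2$. This map is at bounded distance from $A^k$. Its fixed set is therefore compact, with total index $\operatorname{sign}\det(I-A^k)=-1$.

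No lift of $O$ is in that fixed set. Otherwise the two points would have the same $\pi$-image as $O$, and their orbits would stay in $D$. By (H3)–(H5), the fixed set splits into saddles with positive eigenvalues and fixed sets of invariant island discs. Each piece has index $-1$, and there are at least two pieces. This contradiction proves injectivity.

It follows that $\pi$ is nonconstant on $W^u(p)$, since otherwise $\pi(\Lambda)$ would be finite. The $\tilde\pi$-image of a lift of $W^u(p)$ lies in a horizontal line. By invariance it contains a half-line. Horizontal half-lines are dense in $\mathbb T^2$, and $\pi$ moves points by less than $\delta_0$. So $W^u(p)$ meets the vertical segment of radius $\rho$ about $P^-$, which lies in $W^s(P^-)$.

This intersection is transverse. The closure of its orbit misses $w^+$, so $F=F_j$ near it for large $j$. At its last visit to $G_0$, which lies in $G_j$, the manifold $W^s(P^-)$ is vertical. Its backward orbit visits $G_j$ infinitely often. By (H4) and (2), the backward iterates of a vertical vector are unbounded. So that vector is not tangent to $W^u(p)$.

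Symmetrically, $W^s(p)$ meets $W^u(P^+)$ transversally. The $A$-orbit from $P^-$ to $P^+$ that avoids $D$ closes the cycle. ∎

### 5.2 Adding an island

**Proposition 5.** *Suppose stage $n-1$ is given, and let $\Omega$ be a nonempty open set missing its islands. Stage $n$ can be constructed with $\operatorname{int}I_n\cap\Omega\ne\emptyset$. Moreover, $\Delta_n$ can be taken in any neighbourhood of $w^+$, with $|\Theta_n|$ arbitrarily small and $\theta_n$ arbitrarily $C^\infty$-close to the identity.*

*Proof.* Write $F,G,\gamma$ for the objects at stage $n-1$, and put $\gamma'=\gamma_n$. We choose, in order, a heteroclinic orbit, a tangency point, and a large integer $N$. The notation $o(1)$ refers to $N\to\infty$.

*Step 1: a heteroclinic orbit through $\Omega$.* By (H4), (H5), (2) and the ergodic theorem, the complement of the islands is NUH. By (T1) and Lemma 4, $\Omega$ contains a saddle that is related to $P^\pm$ and whose orbit meets $G$. The inclination lemma gives an orbit from $P^+$ to $P^-$ that visits $\Omega$, and visits $G$ as often as we wish. Its closure misses $w^+$.

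Let $e^+$ and $e^-=F^me^+$ be its first and last points in $G_0$. Both lie in $G$. The past of $e^+$ lies in $\mathcal N^+$, and the future of $e^-$ lies in $\mathcal N^-$. Hence $e^+=P^++(\xi_0,0)$ and $e^-=P^-+(0,\eta_0)$ for some $\xi_0,\eta_0$.

Put $E=F^m$ near $e^+$, and write $DE(e^+)$ in the form (1). By (2) we can arrange

$$4C_0\kappa<\gamma'-\gamma.\tag{6}$$

Below, $C$ and $C_1$ may depend on this orbit, but not on the tangency point or on $N$.

*Step 2: unfolding a tangency.* Choose a tangency point $z_*$ with $h_*=h(z_*)$ very small. Choose a small disc $\Delta=\Delta_n$ around $Z_*=\Pi(z_*)$. It can be taken to miss $w^+$, all earlier $\Delta_j\cup\Theta_j$, and a fixed neighbourhood of the heteroclinic orbit. Write

$$\Pi(z_*+(\xi,\eta))=Z_*+(\Phi,\Psi)(\xi,\eta).$$

The function $\Phi_\xi$ has a nondegenerate minimum $0$ at the origin. Put $b=\Phi_\eta(0)$ and $c=\Phi_{\xi\xi\xi}(0)/6>0$. Then $\Psi_\xi(0)=-1/b$, and $C_0^{-1}\le|b|\le C_0$.

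Let $\tau=\lambda^{-N}$. Near $e^+$, the horizontal line through $A^NZ_*$ converges to the unstable line of $P^+$. Near $e^-$, the vertical line through $A^{-N}z_*$ converges to the stable line of $P^-$. By transversality there are points

$$e_N^+=A^N(Z_*+(\xi_N,0))\to e^+,\qquad e_N^-=A^{-N}(z_*+(0,\eta_N))\to e^-,$$

with $E(e_N^+)=e_N^-$. Here $\xi_N/\tau\to\xi_0$ and $\eta_N/\tau\to\eta_0$.

Set $\nu_*=2\kappa-bs^++s^-/b$, and let $|\nu_0|,|\nu_1|\le1$. Using (T3), choose $\theta$ supported in $\Delta$ so that, on a fixed neighbourhood $\Delta'$ of $z_*$, the passage map of $\theta F$ is

$$\Pi'\big(z_*+(\xi,\eta_N+\eta)\big)=Z_*+\big(\xi_N+\Phi+\tau^3\nu_0-\tau^2b(\nu_*+\nu_1)\Psi,\ \Psi\big).\tag{7}$$

Here $\Phi,\Psi$ are evaluated at $(\xi,\eta)$. Formula (7) preserves area, and $\theta\to\mathrm{id}$ in $C^\infty$ as $N\to\infty$.

*Step 3: locating the unsafe passages.* Perturbed passages starting outside $\Delta'$ are safe for large $N$, since (5) held there with a fixed positive margin.

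On $\Delta'$ we have $a_{11}\ge\Phi_\xi-C\tau^2$. By (4) and the choice of $\bar h$, the right side of (5) is at most

$$200C_0\rho^{-2}(\Phi^2+\eta^2)+C\tau^2\le\tfrac12\Phi_\xi+C\tau^2.$$

So, for a suitable $C_1>0$, the passage is safe unless it starts in the compact set

$$\mathcal D=\{z_*+(\xi,\eta_N+\eta)\in\Delta':\ \Phi_\xi\le C_1\tau^2\}.$$

On $\mathcal D$, nondegeneracy and (4) give

$$\xi,\Psi=O(\tau),\qquad|\eta|+|\Phi|\le C\sqrt{h_*}\,\tau.\tag{8}$$

Constants in $O(\cdot)$ may depend on $z_*$. Define

$$B=E^{-1}A^{-N}\mathcal D,\qquad R=A^N\Pi'A^NE.$$

By (8), both $B$ and $R(B)$ lie within $C\sqrt{h_*}+o(1)$ of $e^+$.

The two linear segments of length $N$ in this composition stay close to $\mathcal N^-$ and $\mathcal N^+$ respectively. For example, the last one follows the forward orbit of $Z_*$ during its first half, and the past of $e^+$ during its second half. So they avoid $D$. Therefore $R=(\theta F)^T$ on $B$, where $T$ is $m+2N$ plus the length of the passage.

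A **block** is an orbit segment of length $T+m$ starting in $B$. It applies $R$ and then $E$. Its endpoints are near $e^+$ and $e^-$, hence in $G$. Every passage starting in $\mathcal D$ lies in a block.

After its starting time, a block can meet $B$ only at time $T$. At all other times it is near another point of the finite segment from $e^+$ to $e^-$, or near the closed set $\mathbb T^2\setminus G_0$. Thus blocks whose time intervals have overlapping interiors form **chains**, with starting points $z_0,\ z_1=Rz_0,\dots$ in $B$.

*Step 4: rescaling.* Write points near $e_N^\pm$ as $e_N^\pm+\tau^2(v,w)$. In these coordinates $E$ converges to $DE(e^+)$. By (7), with $(\xi,\eta)=(\tau v,\tau^3w)$, the map $A^N\Pi'A^N$ converges to

$$(v,w)\mapsto\big(bw+cv^3+(\nu_*+\nu_1)v+\nu_0,\ -v/b\big).$$

Convergence is $C^\infty$ on compact sets, jointly in $\nu$. At $e_N^+$ use the linear coordinates

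$$U=(v+s^-w)/\kappa,\qquad V=-bw.\tag{9}$$

Then $DE(e^+)$ sends $(U,V)$ to $(v,w)=(U,\ s^+U-\kappa V/b)$. Hence $R$ converges to

$$(U,V)\mapsto\big(2U-V+(cU^3+\nu_1U+\nu_0)/\kappa,\ U\big).$$

Since $c/\kappa>0$, scaling $(U,V)$ by a common positive factor and rescaling $\nu$ turns this into $R^0_\nu$.

We claim that $B\cap R(B)$ and $B\cap R^{-1}(B)$ lie in a rescaled disc $\mathcal B$ independent of $N$. Let $z\in B\cap R(B)$. By (8), the second coordinate of $z-e_N^+$ and the first coordinate of $E(z)-e_N^-$ are $O(\tau^2)$. The upper left entry of $DE$ is nonzero near $e^+$, so $z-e_N^+=O(\tau^2)$.

Now let $z\in B\cap R^{-1}(B)$. Applying the previous estimate to $Rz$ and using (7) gives $\Phi=O(\tau^3)$ for the passage of $z$. Since $\Phi(\xi,0)=O(\tau^3)$ and $b\neq0$, we get $\eta=O(\tau^3)$. Hence $E(z)-e_N^-=O(\tau^2)$, which proves the claim.

Conversely, $B$ contains a rescaled neighbourhood of $0$ independent of $N$. So we can fix a small rescaled disc $\mathcal B'$ with $\mathcal B'\cup R^{-1}\mathcal B'\subset B$ for large $N$ and small $\nu$.

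Apply Lemma 3. Its perturbation amounts to precomposing $R$ with a map supported in $\mathcal B'$. Transport that map along the orbit into $\Delta$ and incorporate it in $\theta$. Since $N$ is now fixed, this change can be arbitrarily $C^\infty$-small. It affects only passages starting in $\mathcal D$, and it does not change the successive images of $B$ along a block.

This defines $\theta_n$ and $F_n$, and $R$ now denotes $F_n^T$. Put $B_n=B$ and $T_n=T+m$, and let $I_n$ be the orbit of $\mathcal L$. Properties (H1)–(H3) hold. Since $\mathcal L$ is close to $e^+$, the interior of $I_n$ meets $\Omega$. Also $|\Theta_n|=O(N\tau^2)\to0$.

*Step 5: maximal finite chains are $\gamma'$-good.* Let such a chain have starting points $z_0,\dots,z_{k-1}$, and put $z_k=Rz_{k-1}$. By maximality, $z_0,z_k\notin\mathcal B'$. We claim that

$$DR^k(z_0)\,\mathcal C_1\subset\mathcal C_2.\tag{10}$$

If $k\ge2$, all starting points lie in $\mathcal B$, so this is Lemma 3(b). If $k=1$, then (7) gives

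$$D(A^N\Pi'A^N)=\begin{pmatrix}\nu_*+t&b\\-1/b&0\end{pmatrix}+o(1),\qquad t=\Phi_\xi/\tau^2\in[0,C_1].$$

In the coordinates (9), $DR(z_0)$ is therefore within $C\sqrt{h_*}+o(1)$ of $\begin{pmatrix}2+t/\kappa&-1\\1&0\end{pmatrix}$. This matrix maps $\mathcal C_1$ into $\{|\dot V|\le\frac23\dot U\}$. So (10) holds when $h_*$ is small and $N$ is large.

A vector with $v>0$ and $|w|\le v/\gamma'$ has $\dot U>0$ and $|\dot V|/\dot U\le C_0\kappa/(\gamma'-\gamma)$. By (6) it belongs to $\mathcal C_1$. The matrix $DE(e^+)$ maps $\mathcal C_2$ to vectors with positive first coordinate and absolute slope at most $\gamma+2C_0\kappa<\gamma'$. The bound $\gamma'$ persists for $DE(z_k)$. Thus the derivative $DE(z_k)DR^k(z_0)$ of the chain is $\gamma'$-good.

*Step 6: verifying (H4) and (H5).* Suppose an $F_n$-orbit meets $\Delta$. Its immediately preceding and following visits to $G_0$ lie in $G$, by (∗) and because $\Delta$ misses the earlier $\Theta_j$.

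Take an orbit segment with both ends in $G_n$. Neither end is interior to a block. So the segment splits, at points of $G$, into pieces of three kinds:

- maximal finite chains;
- first returns to $G_0$ containing a safe passage that exits in $\Delta$;
- segments that miss $\Delta$, which are $F$-orbit segments.

These are $\gamma'$-good by Step 5, Lemma 2 and the induction hypothesis, respectively. This proves (H4).

Consider a recurrent $F_n$-orbit missing $G_n$. If it misses $\Delta$, it is an $F$-orbit missing $G$, and the induction hypothesis applies. Otherwise it visits $G_0$ in both time directions, so it meets $G$. It must then contain a block. An endpoint of a maximal chain lies in $G_n$, so the chain of this block is infinite in both directions. Its starting points stay in $\mathcal B$, and hence lie in $\mathcal L$. This proves (H5). ∎

## 6. Proof of Theorem C

Let $\Omega_1,\Omega_2,\dots$ be a base of nonempty open sets of $\mathbb T^2$. At stage $n$, apply Proposition 5 to $\Omega_n$ if it misses the earlier islands, and to any admissible open set otherwise. Require that $\Delta_n\to w^+$ and $\|\theta_n^{\pm1}-\mathrm{id}\|_{C^n}<2^{-n}$. The supports are disjoint, so $F_n$ converges on $\Sigma$ to a $C^\infty$ area-preserving diffeomorphism $F$.

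We impose one more condition. By (H5), after stage $n$ we can choose $M_n$ with this property: outside the islands and a set of measure $2^{-n}$, every $F_n$-orbit visits $G_n$ at a time in $[0,M_n]$. We require

$$|\Delta_j\cup\Theta_j|<2^{-j}\min\Big(\varepsilon,\ \min_{n<j}\frac1{M_n+1}\Big).$$

The set $K=\Sigma\setminus\bigcup_n\operatorname{int}I_n$ is closed, invariant and nowhere dense, and $|K|>1-\varepsilon$. The exponents vanish outside $K$.

Put $G_\infty=\bigcap_nG_n$. The points whose $F_n$-orbit meets $\bigcup_{j>n}(\Delta_j\cup\Theta_j)$ at a time in $[0,M_n]$ have measure at most $2^{-n}$. So, apart from a set of measure $2^{1-n}$, points of $K$ visit $G_\infty$ under $F$. Letting $n\to\infty$, almost every point of $K$ visits $G_\infty$, and hence does so with positive frequency.

A finite $F$-orbit segment with ends in $G_\infty$ misses $w^+$, so $F=F_n$ near it for large $n$. Its derivative is therefore $\frac12$-good. By (2), $K$ is NUH.

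By (T1) and Lemma 4, every ergodic component in $K$ is the ergodic homoclinic class of $P^+$. Since $P^+$ is fixed, the same holds for every iterate of $F$. Hence $F|K$ is Bernoulli. This proves the genus two case.

For the torus, cut $\Sigma$ along $\mathcal E$. The result is a surface with corners, homeomorphic to a torus minus an open disc, and immersed in $\Sigma$. Extend the immersion over a thin outer collar, and pull back the area form and the functions $h,J_1,J_2$. Cap off with a disc and extend these data smoothly, giving the added region arbitrarily small area.

Near the cut, $F$ is a composition of Hamiltonian time-one maps of constant multiples of $J_1$, $J_2$ and $h$. All three flows preserve the boundary of the added region. So the same composition extends $F$ smoothly across that region. The preimage of $K$ in the cut surface is a closed nowhere dense NUH Bernoulli component, still of measure greater than $1-\varepsilon$. Moser's theorem identifies the resulting torus with the standard one. ∎

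## 7. Proofs of Theorems A and B

We use three further results.

**(T4)** [BDP] If a $C^2$ volume-preserving partially hyperbolic diffeomorphism has negative central exponents on an invariant set of positive measure, then its ergodic components in that set are open mod 0.

**(T5)** [BW, Theorem 5.1 and the Hopf argument] For a $C^2$ volume-preserving, centre bunched, partially hyperbolic diffeomorphism, the Lebesgue density points of an invariant set form a set saturated by both strong foliations.

**(T6)** [AV, Theorem D] Consider a smooth skew product with compact fibre over a hyperbolic toral automorphism, admitting stable and unstable holonomies. Suppose an invariant probability projects to Lebesgue measure and has only zero fibre exponents. Then it has a continuous disintegration invariant under both holonomies.

### 7.1 A common construction

Let $f$ be a $C^\infty$ volume-preserving diffeomorphism of $\mathbb T^d$, $d\ge2$, and let $W$ be a nonempty open invariant set. Choose a smooth function $\varrho$ that is positive on $W$ and vanishes to infinite order elsewhere. Consider the finitely many divergence-free fields

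$$\partial_j(\varrho\varphi)\,\partial_i-\partial_i(\varrho\varphi)\,\partial_j,\tag{11}$$

where $\varphi$ runs over a basis of real trigonometric polynomials of degree at most one in each variable. At each point of $W$, the functions $\varrho\varphi$ span all 2-jets. In particular, the fields span the tangent space there.

Let $g_1,\dots,g_s$ be their time-$1$ and time-$\sqrt2$ maps. Choose a smooth loop $(g^x)_{x\in\mathbb T}$, each member of which is a time-$t$ map of one of the fields. Take it equal to the identity for $x\notin(0.1,0.4)$, and equal to each $g_i$ on some interval.

From now on, $(x,y)$ are standard coordinates on $\mathbb T^2$. Let $\mathsf h$ be a volume-preserving diffeomorphism of $\mathbb T^2\times\mathbb T^d$ of the form $\mathsf h(x,y,z)=(x,Y,Z)$, such that:

- $D_zZ$ is invertible everywhere;
- $\mathsf h$ is tangent to the identity at points with $z\notin W$;
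- $\mathsf h(x,y,z)=(x,y,g^xz)$ for $x\notin(0.6,0.9)$.

Put $B_k(x,y)=(kx-y,x)$ and $\hat f=(B_k\times f)\circ\mathsf h$, with $k$ large in terms of $\mathsf h$.

The large eigenvalue $\Lambda_k$ of $B_k$ tends to infinity, and the eigendirections tend to the coordinate axes. In the order $(x,z,y)$, the leading principal minors of $D\mathsf h$ of sizes $1$ and $d+1$ are bounded away from zero. The cone criterion therefore makes $\hat f$ partially hyperbolic. Uniformly as $k\to\infty$,

$$E^u\to\mathbb R\partial_x,\qquad E^c\to T\mathbb T^d,\qquad E^s\to\mathbb R\,D\mathsf h^{-1}\partial_y.$$

The strong rates are comparable to $\Lambda_k^{\pm1}$, while the central rates stay bounded above and below. So $\hat f$ is centre bunched, and

$$\|D\hat f|E^c\|\le(1+o(1))\,\|Df\|_\infty\,\|D_zZ\|.\tag{12}$$

We record three properties of the strong foliations.

**(i)** *$\mathbb T^2\times W$ is saturated by both.* On its complement $\hat f=B_k\times f$, and the strong leaves there are lines in the base directions.

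**(ii)** *Every point is joined to the fibre $\{0\}\times\mathbb T^d$ by strong leaves.* Unstable leaves project to nearly horizontal curves in the base, and stable leaves to nearly vertical ones. Move by $t$ in $x$ along the former, then by $t'$ in $y$ along the latter. The base displacement is continuous in $(t,t')$ and differs from $(t,t')$ by at most $\frac12|(t,t')|$. So it is onto $\mathbb R^2$.

**(iii)** *For each $i$ there is a base point $\omega$ such that, for all $z$, the point $(\omega,z)$ lies on the strong unstable leaf of $(0,z)$ and the strong stable leaf of $(0,g_iz)$.* If $x_0(\Lambda_k-\Lambda_k^{-1})\in\mathbb Z$, then $x_j=x_0\Lambda_k^{-|j|}$ defines a homoclinic orbit $(x_j,x_{j-1})$ of $B_k$. For large $k$, choose $x_0\in(0.1,0.4)$ with $g^{x_0}=g_i$, and put $\omega=(x_0,x_{-1})$. Over all other points of this orbit, $\mathsf h$ is the identity. The relevant orbits thus have equal fibre coordinates and converge at the strong rate.

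### 7.2 Proof of Theorem A

Let $F$ and $K$ be given by Theorem C on $\mathbb T^2$, with $\varepsilon/2$ in place of $\varepsilon$. Take $d=4$, $f=F\times F$, and

$$W=\mathbb T^4\setminus(K\times K)=(K^c\times\mathbb T^2)\cup(\mathbb T^2\times K^c).$$

This set is open, dense and connected, and $|W|<\varepsilon$.

We define $\mathsf h$ for $x\in(0.6,0.9)$ so as to contract the centre on average. Fix $\chi\in C_c^\infty((0.6,0.9)\times W)$, with $0\le\chi\le1$ and $\chi=1$ on some box. Let $\mathcal F_n$ be the Fejér kernel of degree $n$. Let $\phi$ be the trigonometric polynomial of mean zero with $1+\phi'=(1+\mathcal F_n)/2$. For a large integer $M$, define

$$\zeta_{x,y}(Z)_i=Z_i+M^{-1}\chi(x,Z)\,\phi\big(MZ_i-(2n+1)^iy\big),\qquad1\le i\le4.$$

Up to $O(1/M)$, its derivative in $Z$ is diagonal with entries at least $1/2$. Being homotopic to the identity, $\zeta_{x,y}$ is therefore a diffeomorphism, with $\|(D\zeta)^{-1}\|\le3$.

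The determinant is multilinear in the rows, and no nontrivial sum $\sum l_i(2n+1)^i$ with $|l_i|\le n$ vanishes. Hence $\int_0^1\det D\zeta_{x,y}(Z)\,dy=1$. The equations

$$z=\zeta_{x,y}(Z),\qquad Y=\int_0^y\det D\zeta_{x,y'}(Z)\,dy'$$

thus define a diffeomorphism $\mathsf h$ of the required form. It preserves volume because, at fixed $x$, both $dy\wedge dz$ and $dY\wedge dZ$ equal $\det D\zeta\;dy\wedge dZ$.

There is an absolute $c>0$ such that $1+\phi'\ge cn$ on an interval over which its integral is at least $c$. Consider the points for which $(x,Z)$ is in the box and all four arguments of $\phi$ lie in that interval modulo $1$. For large $M$, their volume in $(x,y,z)$ is bounded below independently of $n$. On this set $\|D_zZ\|\le1/(cn)$. Everywhere else $\|D_zZ\|$ is bounded independently of $n$. Choosing $n$, then $M$, then $k$ large, (12) gives

$$\int_{\mathbb T^2\times W}\log\|D\hat f|E^c\|<0.$$

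So all central exponents are negative on an invariant subset of $\mathbb T^2\times W$ of positive measure. By (T4), some ergodic component there contains, mod 0, a nonempty open subset of $\mathbb T^2\times W$. The saturation of this open set by both strong foliations is open. By (T5), it consists of density points of the component.

By (i)–(iii), this saturation meets $\{0\}\times W$ in a nonempty open set invariant under all $g_i^{\pm1}$. Its complement in $W$ is relatively closed and invariant under the times $1$ and $\sqrt2$ of each flow (11). It is therefore invariant under the whole flows. Since the fields span and $W$ is connected, the complement is empty. By (i) and (ii), the component is all of $\mathbb T^2\times W$ mod 0.

The same argument applies to every iterate of $\hat f$, so this component is Bernoulli by (T1). On the complement $\mathbb T^2\times K\times K$, the map is $B_k\times F\times F$. It is Bernoulli there, with two positive and two negative central exponents. Finally, $\hat f$ is topologically mixing, because it has a mixing measure of full support. ∎

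### 7.3 Proof of Theorem B

Take $d=2$, $f=F$, $W=K^c$, and $\mathsf h(x,y,z)=(x,y,g^xz)$ everywhere. Then $\mathbb T^2\times K$ is a closed nowhere dense NUH Bernoulli component. The fibre maps preserve area, so the two central exponents have sum zero. Suppose they vanish on an invariant subset of $\mathbb T^2\times W$ of positive measure.

Lift the normalized volume of that subset to an invariant probability for the projectivized skew product, whose fibre is $\mathbb PT\mathbb T^2$. Its projection to the base is invariant and absolutely continuous, hence Lebesgue. Its fibre exponents vanish, because the fibre derivative is block triangular and both diagonal blocks have zero exponents.

Write $\mathcal A^j_\omega$ for the iterated projectivized fibre maps. The derivatives of $\mathcal A^{1}_\omega$ and of its inverse are bounded independently of $k$. So for large $k$, the holonomies $\lim_{j\to\pm\infty}(\mathcal A^j_{\omega'})^{-1}\mathcal A^j_\omega$ exist in $C^1$. They preserve $\mathbb PTW$.

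By (T6) and the computation in (iii), the conditional measure over $0$ is a probability on $\mathbb PTW$ invariant under every $\mathbb PDg_i$. It is therefore invariant under the projectivized flows of (11). The lifted fields span every tangent space of $\mathbb PTW$, since their Hamiltonians span all 2-jets. By elliptic regularity the measure has a smooth density $\psi$. Moreover $\operatorname{div}(\psi\hat X)=0$ for every linear combination $\hat X$ of the lifted fields.

Given $(z,\ell)\in\mathbb PTW$, choose a combination having a saddle at $z$ with unstable direction $\ell$. Its lift vanishes at $(z,\ell)$ and has nonzero divergence there. Hence $\psi(z,\ell)=0$. Thus $\psi\equiv0$, a contradiction. ∎

## References

- [AV] A. Avila, M. Viana, *Extremal Lyapunov exponents: an invariance principle and applications*, Invent. Math. 181 (2010).
- [BDP] K. Burns, D. Dolgopyat, Ya. Pesin, *Partial hyperbolicity, Lyapunov exponents and stable ergodicity*, J. Stat. Phys. 108 (2002).
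- [BDV] C. Bonatti, L. Díaz, F. Vuillemin, *Cubic tangencies and hyperbolic diffeomorphisms*, Bol. Soc. Brasil. Mat. 29 (1998).
- [BT] P. Berger, D. Turaev, *On Herman's positive entropy conjecture*, Adv. Math. 349 (2019).
- [BW] K. Burns, A. Wilkinson, *On the ergodicity of partially hyperbolic systems*, Ann. of Math. 171 (2010).
- [CHPZ] J. Chen, H. Hu, Ya. Pesin, K. Zhang, *The essential coexistence phenomenon in Hamiltonian dynamics*, arXiv:1901.07713.
- [DHP] D. Dolgopyat, H. Hu, Ya. Pesin, *An example of a smooth hyperbolic measure with countably many ergodic components*, Proc. Sympos. Pure Math. 69 (2001).
- [Du] P. Duarte, *Plenty of elliptic islands for the standard family of area preserving maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 11 (1994).
- [En] H. Enrich, *A heteroclinic bifurcation of Anosov diffeomorphisms*, Ergodic Theory Dynam. Systems 18 (1998).
- [Fa] B. Fayad, *Non uniform hyperbolicity and elliptic dynamics*, arXiv:math/0404163.
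- [Fr] J. Franks, *Anosov diffeomorphisms*, Proc. Sympos. Pure Math. 14 (1970).
- [GGO] M. Gonchenko, S. Gonchenko, I. Ovsyannikov, *Bifurcations of cubic homoclinic tangencies in two-dimensional symplectic maps*, arXiv:1606.09011.
- [Go] A. Gorodetski, *On stochastic sea of the standard map*, arXiv:1007.1474.
- [HPT] H. Hu, Ya. Pesin, A. Talitskaya, *A volume preserving diffeomorphism with essential coexistence of zero and nonzero Lyapunov exponents*, Comm. Math. Phys. 319 (2013).
- [Ka] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).
- [Li] C. Liverani, *Birth of an elliptic island in a chaotic sea*, Math. Phys. Electron. J. 10 (2004).
- [OA] OpenAI, *Positive metric entropy for the standard map at large parameters*, preprint (2026), github.com/openai/math.
- [Pe] Ya. Pesin, *Characteristic Lyapunov exponents and smooth ergodic theory*, Russian Math. Surveys 32 (1977).
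- [Pr] F. Przytycki, *Examples of conservative diffeomorphisms of the two-dimensional torus with coexistence of elliptic and stochastic behaviour*, Ergodic Theory Dynam. Systems 2 (1982).
- [R1] F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, R. Ures, *New criteria for ergodicity and nonuniform hyperbolicity*, Duke Math. J. 160 (2011).
- [R2] F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi, R. Ures, *Uniqueness of SRB measures for transitive diffeomorphisms on surfaces*, Comm. Math. Phys. 306 (2011).
- [Sl] S. Slijepčević, *Positivity of metric entropy of the standard map at large parameters*, arXiv:2611.09361.
- [SW] M. Shub, A. Wilkinson, *Pathological foliations and removable zero exponents*, Invent. Math. 139 (2000).
- [Wo] M. Wojtkowski, *Invariant families of cones and Lyapunov exponents*, Ergodic Theory Dynam. Systems 5 (1985).
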